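\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\db}{\bar\partial}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\E}{\mathcal E}

\title{Gauge theory on symplectic manifolds:\\ uniqueness of the canonical solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghosh has extended the Seiberg--Witten equations with Taubes' parameter $r$ to all even dimensions, at the cost of an additional odd form $\beta$. On a closed almost K\"ahler six-manifold he showed that, for large $r$, the canonical solution is the only one with $\beta=0$. We prove that it is the only solution whose spinor satisfies $|\phi|^2\le r^{1+\delta}$, with no assumption on $\beta$. It is also the only one with $|d^*\beta|\le r^{1+\delta}$, with no assumption on $\phi$. On K\"ahler threefolds we prove uniqueness for every $r>0$ without any hypothesis. In the other direction, uniqueness fails in every even dimension $n\ge10$, even with $\beta=0$, and in dimension six the moduli space of a non-canonical spin$^{\mathbb C}$ structure can be non-compact.
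\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
Taubes \cite{Taubes1} obtained obstructions to symplectic structures in dimension four by perturbing the Seiberg--Witten equations with a large multiple of the symplectic form. For the canonical spin$^{\mathbb C}$ structure, the perturbed equations have exactly one solution modulo gauge, and this solution is regular. Any attempt to carry his argument to higher dimensions meets the following question:
\begin{center}
\textit{is the canonical solution still the only one?}
\end{center}

Ghosh \cite{Ghosh} introduced an elliptic system on almost Hermitian manifolds for which the question makes sense. It builds on his work with Fine \cite{Fine}, and in dimension six it is close to systems considered by Thomas \cite{Thomas} and Tanaka \cite{Tanaka}. The unknowns are a connection, a spinor and an odd form $\beta$, which is needed for ellipticity. On a closed almost K\"ahler manifold there is a canonical solution, and it is regular when the perturbation is large \cite[Theorems 1.4, 1.5]{Ghosh}. Uniqueness is proved only in dimension six and only among solutions with $\beta=0$ \cite[Theorem 1.6]{Ghosh}. As far as we know, this is the best result available. Since $\beta$ is one of the unknowns, the condition $\beta=0$ makes the system overdetermined. The purpose of this article is to treat solutions for which $\beta$ is non-zero, and indeed large.

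\subsection{The equations and overview of the main results}
Let $(M,g,J)$ be a closed connected almost K\"ahler manifold of dimension $n=2m$, with symplectic form $\omega$. A Hermitian line bundle $\mathcal L$ determines a spin$^{\mathbb C}$ structure with $S_+=\bigoplus_p\Lambda^{0,2p}\otimes\mathcal L$. It is the canonical one when $\mathcal L$ is trivial, and we write $\psi_0$ for the constant section $1$ of $\Lambda^{0,0}$. Connections on the determinant line have the form $A=A^{\mathrm{Ch}}+2B$, where $A^{\mathrm{Ch}}$ is the Chern connection on the anticanonical bundle and $B$ is a unitary connection on $\mathcal L$. The Dirac operator is $D_A=\sqrt2(\db_B+\db_B^*)$ \cite{Gauduchon}.

For $\phi\in\Gamma(S_+)$, let $q(\phi)$ be the even form of degree at most $m$, self-dual in degree $m$, whose Clifford action is the trace-free part of $\phi\otimes\phi^*$. Let $\Pi$ be the projection which keeps the multiple of $\omega$ and the components of types $(0,2p)$ and $(2p,0)$, $p>0$. For $r>0$, the equations of \cite{Ghosh} are
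\begin{align}
\big(D_A+\cl(\tilde\beta)\big)\phi&=0,\label{Dirac}\\
\Pi\big(F_A-F_{A^{\mathrm{Ch}}}+F_\beta+rq(\psi_0)\big)&=\Pi\big(q(\phi)\big).\label{Curvature}
\end{align}
Here $\beta=\beta_3+\beta_5+\cdots$ with $\beta_k\in\mathrm{Re}(\Omega^{0,k})$. The form $\tilde\beta$ is a linear combination of the $\beta_k$ and $*\beta_k$, and $F_\beta$ is a linear combination of the $d\beta_k$ and $d^*\beta_k$, with constant coefficients. We need the coefficients only in dimension six, where $\tilde\beta=*\beta$ and $F_\beta=2id^*\beta$. For trivial $\mathcal L$, the \textit{canonical solution} is
\[
(A,\beta,\phi)=(A^{\mathrm{Ch}},0,\sqrt r\,\psi_0).
\]

Our main result is the following.

\begin{theorem}\label{main}
Let $(M,g,J)$ be a closed almost K\"ahler manifold of dimension $6$. There are constants $\delta>0$ and $r_0>0$ with the following property. If $r\ge r_0$ and $(A,\beta,\phi)$ solves \eqref{Dirac}, \eqref{Curvature} for the canonical spin$^{\mathbb C}$ structure, with
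\[
\|\phi\|_{C^0}^2\le r^{1+\delta}\qquad\text{or}\qquad\|d^*\beta\|_{C^0}\le r^{1+\delta},
\]
then $(A,\beta,\phi)$ is gauge equivalent to the canonical solution.
\end{theorem}

The second alternative contains \cite[Theorem 1.6]{Ghosh}. The first places no condition on $\beta$, and it is much weaker than the bound $|\phi|^2\le r+C$ which holds for all solutions in dimension four \cite{Taubes2}. Thus the analogue of that one estimate would give Taubes' uniqueness theorem in dimension six in full.

Under the dilation $g\mapsto rg$ used in Taubes' limit, bounded fields correspond to $|\phi|^2,|\beta|^2,|d^*\beta|=O(r)$. Theorem \ref{main} therefore covers every family of solutions which stays bounded in that limit, with a power of $r$ to spare. There is also a criterion in terms of $\beta$ itself, with an explicit exponent beyond the natural size $r^{1/2}$.

\begin{theorem}\label{holder}
Let $(M,g,J)$ be as in theorem \ref{main} and let $0<\theta<1$. There is $\epsilon>0$ such that, for large $r$, every solution for the canonical spin$^{\mathbb C}$ structure with $\|\beta\|_{C^{0,\theta}}\le\epsilon r^{2/3}$ is gauge equivalent to the canonical solution.
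\end{theorem}

When $J$ is integrable no hypothesis is needed.

\begin{theorem}\label{kahler}
On a closed K\"ahler threefold, for every $r>0$, the canonical solution is the only solution modulo gauge for the canonical spin$^{\mathbb C}$ structure.
\end{theorem}

The last two results mark the limits of these theorems. In both, $Y$ is a flat complex $2$-torus or a Ricci-flat K3 surface. The first shows that the spinor satisfies no a priori bound for general $\mathcal L$, even at fixed $r$.

\begin{theorem}\label{noncompact}
Let $M=\mathbb{CP}^1\times Y$, let $\mathcal L$ be the pull-back of $\mathcal O(1)$, and let $r>16\pi/(3\,\vol(\mathbb{CP}^1))$. There is a sequence of solutions along which $\|\phi\|_{C^0}$, $\|\beta\|_{C^0}$ and $\|d^*\beta\|_{C^0}$ all tend to infinity. In particular the moduli space is not compact.
\end{theorem}

\begin{theorem}\label{higher}
Let $M=Y\times X$, where $X$ is a closed K\"ahler manifold and $\dim_{\mathbb R}M\ge10$. For every $r>0$, the canonical spin$^{\mathbb C}$ structure has a solution with $\beta=0$ and $|\phi|^2\le5r$ which is not gauge equivalent to the canonical one. If $X$ has a non-zero holomorphic $3$-form, the moduli space is not compact.
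\end{theorem}

\begin{remark}
For non-integrable $J$ we have not been able to remove the growth conditions altogether, and we do not know whether this is possible. We also leave dimension eight open.
\end{remark}

\begin{remark}
Tanaka \cite[\S4]{Tanaka} states reduction and compactness theorems on K\"ahler threefolds for his system. That system differs from the present one, notably by a term quadratic in the $(0,3)$-form in the equation for $\Lambda F$, and we do not use his results. Non-compactness caused by harmonic odd forms was found in \cite{Ghosh2} for the equations of \cite{Fine}. The second part of theorem \ref{higher} is of that kind. Theorem \ref{noncompact} is not, since there $h^{0,3}(M)=0$ when $Y$ is a K3 surface.
\end{remark}

The proof of theorem \ref{main} starts from Taubes' integral identity, in the form used in \cite{Ghosh}, where $\beta$ contributes one term of indefinite sign. The Bianchi identity helps to control this term, as in \cite{Tanaka,Ghosh}, but it introduces an error from the Nijenhuis tensor which is too large once $|\beta|$ is of order $r$. We therefore apply it to a truncation of $\beta$, a device borrowed from the theory of elliptic equations with $L^1$ data \cite{BG}. The outcome is that the $(0,0)$-component of the spinor is almost holomorphic. A regularised Poincar\'e--Lelong formula then shows that this component is rarely small, and dividing by it gives a gain on all the other fields.

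In \S\ref{s2} we derive the integral estimates and study the linear part of the curvature equation. In \S\ref{s3} we prove theorems \ref{kahler}, \ref{holder} and \ref{main}, in that order. The solutions of theorems \ref{noncompact} and \ref{higher} are constructed in \S\ref{s4}.

\section{A priori estimates in dimension $6$}\label{s2}

\subsection{The equations in components}
Write $\phi=\alpha+\gamma\in\Omega^0(\mathcal L)\oplus\Omega^{0,2}(\mathcal L)$, and put
\[
v=2i\beta^{0,3},\quad w=\db^*v,\quad t=|\alpha|^2,\quad Q=\bar\alpha\gamma,\quad F=F_B,\quad f=F^{0,2},\quad\mu=i\Lambda F.
\]
We omit $B$ from $\nabla_B$, $\partial_B$ and $\db_B$. Note that $w=2i(d^*\beta)^{0,2}$. By \cite[\S4.2]{Ghosh}, equations \eqref{Dirac}, \eqref{Curvature} are equivalent to
\begin{align}
\db\alpha+\db^*\gamma&=0,\label{e1}\\
\db\gamma+\alpha v&=0,\label{e2}\\
8\mu&=3(r-t)+|\gamma|^2,\label{e3}\\
4f+2w&=Q.\label{e4}
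\end{align}
From \eqref{e2} and the Leibniz rule,
\begin{equation}\label{leibniz}
\db Q=\overline{\partial\alpha}\wedge\gamma-tv.
\end{equation}

Until the end of \S\ref{s3}, $\mathcal L$ is trivial and we consider a smooth solution. Then $F$ is exact, so $\int\mu=0$, that is,
\begin{equation}\label{mass}
3\int t=3r\,\vol(M)+\int|\gamma|^2.
\end{equation}
We write $\langle\cdot,\cdot\rangle$ for the real part of the pointwise Hermitian product and $(\cdot,\cdot)$ for its integral. The $L^p$ norm is $\|\cdot\|_p$, with $\|\cdot\|=\|\cdot\|_2$, and $|V|$ is the volume of a set $V$. Constants $C$ depend only on $(M,g,J)$ and on any exponent shown as a subscript.

Let $\bar N$ be the component of $d$ of bidegree $(-1,2)$. It is a bundle map which vanishes when $J$ is integrable. The identities $d_B^2\alpha=F\alpha$ and $dF=0$ give
\begin{equation}\label{nijenhuis}
\db^2\alpha=f\alpha-\bar N\partial\alpha,\qquad\db f=-\bar NF^{1,1}.
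\end{equation}

For a unitary connection on a line bundle over an almost K\"ahler manifold, one has $2\db^*\db=\nabla^*\nabla-i\Lambda F_\nabla$ on sections \cite[\S1.4]{Nicol}. Equivalently, for Lipschitz sections $a,b$,
\begin{equation}\label{KI}
(\nabla^{1,0}a,\nabla^{1,0}b)-(\nabla^{0,1}a,\nabla^{0,1}b)=\int i\Lambda F_\nabla\,\langle a,b\rangle.
\end{equation}
This applies to the line bundle $\Lambda^{0,3}$ as well. Contraction is an isometry $\Lambda^{1,0}\otimes\Lambda^{0,3}\cong\Lambda^{0,2}$, and under it $-\db^*$ is the $(1,0)$-part of a unique unitary connection $\nabla$ on $\Lambda^{0,3}$. Hence there is a fixed smooth function $\kappa$ such that, for $(0,3)$-forms $\xi,\xi'$,
\begin{equation}\label{W}
|\db^*\xi|\le|\nabla\xi|,\qquad2(\db^*\xi,\db^*\xi')=(\nabla\xi,\nabla\xi')+\int\kappa\langle\xi,\xi'\rangle.
\end{equation}

\subsection{Integral estimates}
Set
\[
E=\|\nabla\alpha\|^2+\|t-r\|^2+\|Q\|^2+r\|\gamma\|^2.
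\]
If $E=0$, then $\gamma=0$ and $\alpha$ is parallel of norm $\sqrt r$, so $v=0$ by \eqref{e2}. Thus \textit{a solution with $E=0$ is gauge equivalent to the canonical one.}

The first lemma is the computation in the proof of \cite[Theorem 1.6]{Ghosh}, with the term involving $\beta$ left as it is.

\begin{lemma}\label{energy}
Put $\mathcal N=(\bar N\partial\alpha,\gamma)$, so that $|\mathcal N|\le C\|\nabla\alpha\|\|\gamma\|$. Then
\begin{gather}
\|\db\alpha\|^2+(f,Q)=\mathcal N,\label{I1}\\
\|\nabla\alpha\|^2+\tfrac38\|t-r\|^2+\tfrac38\|Q\|^2+\tfrac r8\|\gamma\|^2=(w,Q)+2\mathcal N.\label{I2}
\end{gather}
In particular there is $r_1\ge1$ such that, for $r\ge r_1$,
\begin{equation}\label{I3}
E\le C(w,Q).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e1}, $\|\db\alpha\|^2=-(\db^2\alpha,\gamma)$, and \eqref{nijenhuis} gives \eqref{I1}. By \eqref{KI} and $\int\mu=0$,
\[
\|\nabla\alpha\|^2=2\|\db\alpha\|^2+\int\mu(t-r)
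=2\|\db\alpha\|^2-\tfrac38\|t-r\|^2+\tfrac18\|Q\|^2-\tfrac r8\|\gamma\|^2.
\]
Substituting \eqref{I1} and $2f=\frac12Q-w$ gives \eqref{I2}. Finally $|\mathcal N|\le Cr^{-1/2}E$.
\end{proof}

The next two lemmas say that the solution is close to the canonical one whenever $\db\alpha$ and a suitable modification of $f$ are small. Let
\[
U=\{t<r/2\}.
\]

\begin{lemma}\label{PL}
For every $r>0$,
\[
\int_U\big(r^2+r|\gamma|^2+|\nabla\alpha|^2\big)\le C\|\db\alpha\|^2.
\]
\end{lemma}

\begin{proof}
Let $h(t)=1-(1-t/r)_+^3$ and $k(t)=h(t)/t$. Both functions are $C^2$ on $[0,\infty)$. Apply \eqref{KI} with $a=\alpha$ and $b=k(t)\alpha$. We have $\partial t=\bar\alpha\,\partial\alpha+\alpha\,\overline{\db\alpha}$ and $\db t=\overline{\partial t}$. The mixed terms in $\partial\alpha$ and $\db\alpha$ cancel, and since $k+tk'=h'$ we obtain
\[
\int h'(t)\big(|\partial\alpha|^2-|\db\alpha|^2\big)=\int h(t)\mu.
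\]
As $\int\mu=0$, this reads
\[
\int h'(t)|\partial\alpha|^2+\int(1-h(t))\mu=\int h'(t)|\db\alpha|^2\le\frac3r\|\db\alpha\|^2.
\]
Both integrands on the left are non-negative, because $\mu\ge0$ where $t\le r$. On $U$ we have $h'\ge3/(4r)$, $1-h\ge1/8$ and $8\mu\ge\frac32r+|\gamma|^2$. The lemma follows.
\end{proof}

\begin{lemma}\label{divide}
Let $\xi$ be a Lipschitz $(0,3)$-form with $|\xi|\le\lambda$ and $\langle\xi,v\rangle\ge0$ everywhere. Put $f_\xi=\frac14Q-\frac12\db^*\xi$. Then, for every $r>0$,
\[
\|\gamma\|^2+\int_{M\setminus U}\langle\xi,v\rangle\le\frac Cr\Big(\|f_\xi\|^2+\big(1+\lambda^2/r\big)\|\db\alpha\|^2\Big).
\]
\end{lemma}

\begin{proof}
Choose a smooth $\eta=\eta(t)$ with values in $[0,1]$, equal to $0$ for $t\le r/4$ and to $1$ for $t\ge r/2$, with $|\eta'|\le C/r$. The $(0,2)$-form $\psi=\eta\gamma/\alpha$ is smooth, and
\[
\langle Q,\psi\rangle=\eta|\gamma|^2,\qquad|\psi|\le2r^{-1/2}|\gamma|.
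\]
By \eqref{e2},
\[
\db\psi+\eta v=\Big(\frac{\eta'\,\db t}{\alpha}-\frac{\eta\,\db\alpha}{\alpha^2}\Big)\wedge\gamma,
\qquad\text{so}\qquad
|\db\psi+\eta v|\le\frac Cr\big(1_U|\nabla\alpha|+|\db\alpha|\big)|\gamma|.
\]
Pair $Q=4f_\xi+2\db^*\xi$ with $\psi$ and use lemma \ref{PL} to get
\[
\int\eta|\gamma|^2+2\int\eta\langle\xi,v\rangle\le C\Big(\frac{\|f_\xi\|}{\sqrt r}+\frac\lambda r\|\db\alpha\|\Big)\|\gamma\|.
\]
Now add $\int_U|\gamma|^2\le Cr^{-1}\|\db\alpha\|^2$, again from lemma \ref{PL}, and absorb $\|\gamma\|$.
\end{proof}

The equations do not prescribe the primitive $(1,1)$-part of $F$, but exactness determines it. The map $F\mapsto*(F\wedge\omega)$ has eigenvalue $2$ on $\omega$, eigenvalue $1$ on forms of type $(2,0)+(0,2)$, and eigenvalue $-1$ on primitive $(1,1)$-forms. Therefore
\[
F=W-*(F\wedge\omega),\qquad W=2(f-\bar f)+(\Lambda F)\omega.
\]
For any exact imaginary $2$-form $F$, the form $*(F\wedge\omega)$ is coexact. Writing $\Pi_{\mathrm{ex}}$ for the Hodge projection onto exact forms, we conclude that
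\begin{equation}\label{hodge}
F=\Pi_{\mathrm{ex}}W,\qquad d^*F=d^*W.
\end{equation}

\begin{lemma}\label{bianchi}
For every Lipschitz $(0,3)$-form $\xi$ and $0<\theta<1$,
\[
|(f,\db^*\xi)|\le C\big(\|f\|+\|t-r\|\big)\|\xi\|+C_\theta\|\gamma\|^2\|\xi\|_{C^{0,\theta}}.
\]
\end{lemma}

\begin{proof}
By \eqref{nijenhuis} and \eqref{hodge},
\[
(f,\db^*\xi)=-(F,\bar N^*\xi)=-(W,\Pi_{\mathrm{ex}}\bar N^*\xi).
\]
By \eqref{e3}, $|W|\le C(|f|+|t-r|+|\gamma|^2)$. The operator $\Pi_{\mathrm{ex}}$ is bounded on $L^2$ and, by Schauder theory, on $C^{0,\theta}$. Use the first bound against $|f|+|t-r|$ and the second against $|\gamma|^2$.
\end{proof}

\subsection{The linear part of the curvature equation}
On pairs consisting of an exact imaginary $2$-form and a $(0,3)$-form, define
\[
P(F,v)=\big(i\Lambda F,\ F^{0,2}+\tfrac12\db^*v\big),\qquad\mathcal K=\ker P.
\]
A solution satisfies $P(F,v)=(\mu,\frac14Q)$.

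The operator $(a,v)\mapsto(d^*a,P(da,v))$ has injective symbol. Indeed, at a covector $\zeta\ne0$, exterior and interior multiplication by $\zeta^{0,1}$ have orthogonal images. An element of the kernel therefore has $v=0$ and $a^{0,1}\in\mathbb C\zeta^{0,1}$, and the two scalar conditions then give $a=0$. It follows that $\mathcal K$ is a finite-dimensional space of smooth pairs and that
\begin{equation}\label{elliptic}
\|F\|_{12}+\|v\|_{W^{1,12}}\le C\big(\|P(F,v)\|_{12}+\|F\|+\|v\|\big).
\end{equation}
The last two terms can be omitted if $(F,v)$ is $L^2$-orthogonal to $\mathcal K$. Likewise $\db^*$ has injective symbol on $\Omega^{0,3}$, so
\begin{equation}\label{elliptic2}
\|v\|_{W^{1,12}}\le C\big(\|\db^*v\|_{12}+\|v\|\big),
\end{equation}
and the last term can be omitted if $v\perp\ker\db^*$.

\begin{lemma}\label{sublevel}
There is an integer $k\ge1$ with the following property. If $(F_0,v_0)\in\mathcal K$ has unit $L^2$ norm and $\Psi=(F_0,\nabla v_0,v_0)$, then
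\[
|\{|\Psi|<\epsilon\}|\le C\epsilon^{1/k}\qquad\text{for all }\epsilon>0.
\]
\end{lemma}

\begin{proof}
Let $f_0=F_0^{0,2}=-\frac12\db^*v_0$. By \eqref{W} and \eqref{nijenhuis},
\[
\nabla^*\nabla v_0=4\bar NF_0^{1,1}-\kappa v_0.
\]
Differentiating this equation, we see that $\nabla^*\nabla(\nabla v_0)$ is a linear expression of order one in $\Psi$.

Next, $d^*f_0=\db^*f_0+\bar N^*f_0$ is of order one in $v_0$, because $\db^2=-(\partial\bar N+\bar N\partial)$, and hence also $(\db^*)^2$, has order one. By \eqref{hodge} the same holds for $d^*F_0$. Thus $\Delta F_0=dd^*F_0$ is of order one in $\Psi$. Altogether
\[
|\nabla^*\nabla\Psi|\le C(|\nabla\Psi|+|\Psi|).
\]
Aronszajn's theorem \cite{Aronszajn} (see \cite{Baer} for sections of bundles) says that a solution of such an inequality on a connected manifold is zero if it vanishes to infinite order at one point. So $\Psi$ vanishes to finite order everywhere.

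Given $x\in M$ and a unit element of $\mathcal K$, we can therefore find local coordinates, a real component $\psi$ of $\Psi$ in a local frame, and $j\ge0$ with $\partial_1^j\psi(x)\ne0$. The bound $|\partial_1^j\psi|\ge b>0$ persists on a coordinate box about $x$, for all nearby elements of $\mathcal K$. We now use the one-variable sublevel estimate \cite{CCW}: if $j\ge1$ and $|\psi^{(j)}|\ge b$ on an interval, then $\{|\psi|<\epsilon\}$ has length at most $C_j(\epsilon/b)^{1/j}$. Fubini's theorem gives the required bound on the box, the case $j=0$ being trivial. Finitely many such neighbourhoods cover the product of $M$ with the unit sphere of $\mathcal K$.
\end{proof}

\section{Uniqueness of the canonical solution}\label{s3}

\subsection{Two applications without truncation}
Combining \eqref{I1} with \eqref{e4} gives
\begin{equation}\label{S}
\|\db\alpha\|^2+4\|f\|^2=\mathcal N-2(f,w).
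\end{equation}

\begin{proof}[Proof of theorem \ref{kahler}]
Here $\bar N=0$, so $\mathcal N=0$ and $(f,w)=(\db f,v)=0$. By \eqref{S}, $\db\alpha=0$ and $f=0$. Lemma \ref{divide} with $\xi=v$, for which $f_\xi=f$, gives $\gamma=0$. Then \eqref{I2} gives $E=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{holder}]
In this proof $C$ may depend on $\theta$, but not on $\epsilon$. We have $\|v\|_{C^{0,\theta}}\le\lambda$, where $\lambda$ is a fixed multiple of $\epsilon r^{2/3}$. Take $r\ge r_1$ so large that $\lambda\ge\sqrt r$. Put
\[
S=\|\db\alpha\|^2+\|f\|^2,\qquad Z=\|\gamma\|^2+\|v\|^2.
\]
Lemma \ref{divide} with $\xi=v$, together with $\int_U|v|^2\le\lambda^2|U|$ and lemma \ref{PL}, gives
\[
Z\le C\lambda^2r^{-2}S.
\]
By \eqref{I3} and \eqref{leibniz}, $E\le C(v,\db Q)\le C\lambda\|\nabla\alpha\|\|\gamma\|$, so $E\le C\lambda^2Z$. Now \eqref{S} and lemma \ref{bianchi} yield $S\le C\lambda Z+C\sqrt{SZ}$. Hence
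\[
S\le C\lambda Z\le C\lambda^3r^{-2}S\le C\epsilon^3S.
\]
For small $\epsilon$ this forces $S=0$, and then $Z=0$ and $E=0$.
\end{proof}

\subsection{Bounding the three-form}
For the rest of this section $r\ge r_1$, $K\ge1$, and the solution satisfies one of the conditions
\[
\text{(a)}\quad\|\phi\|_\infty^2\le Kr,\qquad\qquad\text{(b)}\quad\|d^*\beta\|_\infty\le Kr.
\]
We write $x\lesssim y$ to mean $x\le CK^Cy$. The quantity which will be shown to vanish is
\[
\E=E+\|v\|^2+\|\nabla v\|^2.
\]
Note that $\|f\|^2+\|w\|^2\le C\E$ and $\|\gamma\|^2\le\E/r$.

For a $(0,3)$-form $\xi$ and $\lambda>0$, define the truncation
\[
T_\lambda\xi=\min(1,\lambda/|\xi|)\,\xi.
\]
In each fibre this is the nearest-point projection onto the disc of radius $\lambda$. Its differential is the identity inside the disc, and is symmetric with eigenvalues $0$ and $\lambda/|\xi|$ outside. So for smooth $\xi$ the form $T_\lambda\xi$ is Lipschitz, and almost everywhere
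\begin{equation}\label{trunc}
|\nabla T_\lambda\xi|\le|\nabla\xi|,\qquad
|\nabla(\xi-T_\lambda\xi)|\le1_{\{|\xi|>\lambda\}}|\nabla\xi|,\qquad
\langle\nabla T_\lambda\xi,\nabla(\xi-T_\lambda\xi)\rangle\ge0.
\end{equation}

\begin{proposition}\label{bounds}
Under either (a) or (b),
\begin{equation}\label{H}
\E\lesssim r^2,\qquad\int\big(|v|+|\nabla v|\big)^p\lesssim r^{p-2}\E\quad\text{for }2\le p\le12.
\end{equation}
\end{proposition}

\begin{proof}
The issue is that the elliptic estimates do not see the component of the solution in $\mathcal K$. We show that if this component were large, $\alpha$ would be too small for \eqref{mass} to hold.

In both cases
\begin{equation}\label{crude}
\|t\|+\|Q\|\lesssim r,\qquad\|\alpha\|^2+\|\gamma\|^2\lesssim r.
\end{equation}
This is clear in case (a). In case (b), \eqref{I3} gives $E\le C\|w\|^2\lesssim r^2$, and we use \eqref{mass} for $\gamma$.

In case (a), project $(F,v)$ onto $\mathcal K$ and write
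\[
(F,v)=\rho(F_0,v_0)+(F_1,v_1),
\]
where $\rho\ge0$ and $(F_0,v_0)\in\mathcal K$ has unit norm. By \eqref{elliptic}, $\|F_1\|+\|v_1\|_{W^{1,12}}\lesssim r$. In case (b), project $v$ onto $\ker\db^*$, write $v=\rho v_0+v_1$ with $\|v_0\|=1$, and set $F_0=0$. Again $(F_0,v_0)\in\mathcal K$, and $\|v_1\|_{W^{1,12}}\lesssim r$ by \eqref{elliptic2}. If the projection vanishes we take $\rho=0$. In both cases $\|v_1\|_\infty\lesssim r$, and $(F_0,v_0)$ is bounded in $C^2$ by a constant.

We claim that $R=\rho/r$ satisfies $R\lesssim1$. We may assume $R\ge1$, so that $\|v\|_\infty+\|w\|\lesssim\rho$. By \eqref{I3} and \eqref{crude}, $\|\nabla\alpha\|^2\lesssim\rho r$. Pairing \eqref{leibniz} with $v$ gives
\[
\int t|v|^2\le\|v\|_\infty\|\nabla\alpha\|\|\gamma\|+\|Q\|\|w\|\lesssim\rho^{3/2}r.
\]
Since $\int t|v_1|^2\lesssim r^3$, it follows that
\begin{equation}\label{b1}
\int t|v_0|^2\lesssim r(\rho^{-1/2}+R^{-2})\lesssim rR^{-1/2}.
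\end{equation}

For any $\epsilon>0$, \eqref{trunc} gives
\[
\int_{\{|v_0|\le\epsilon\}}|\nabla v_0|^2\le(\nabla T_\epsilon v_0,\nabla v_0)=(T_\epsilon v_0,\nabla^*\nabla v_0)\le C\epsilon.
\]
Split $M$ along $|v_0|=\epsilon$ with $\epsilon=R^{-1/5}$. As $\nabla v_0$ is bounded, we get
\begin{equation}\label{b2}
\int t|\nabla v_0|^2\le C\epsilon^{1/2}\|t\|+C\epsilon^{-2}\int t|v_0|^2\lesssim rR^{-1/10}.
\end{equation}
This improves the bound on $\nabla\alpha$. By \eqref{I3},
\[
\|\nabla\alpha\|^2\le C\rho\|\gamma\|\Big(\int t|\nabla v_0|^2\Big)^{1/2}+C\|\nabla v_1\|\|Q\|\lesssim\rho rR^{-1/20}.
\]
In case (a), use $F\alpha=d_B\nabla\alpha$ to write
\begin{align*}
\rho\int t|F_0|^2&=\big(\nabla\alpha,d_B^*(F_0\alpha)\big)-\int t\langle F_1,F_0\rangle\\
&\le C\big(\|\nabla\alpha\|^2+\|\alpha\|^2+\|t\|\|F_1\|\big)\lesssim\rho rR^{-1/20}.
\end{align*}
In case (b), $F_0=0$. Together with \eqref{b1} and \eqref{b2}, this shows in both cases that $\Psi=(F_0,\nabla v_0,v_0)$ satisfies
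\[
\int t|\Psi|^2\lesssim rR^{-1/20}.
\]
Now apply \eqref{mass} and lemma \ref{sublevel}, this time with $\epsilon=R^{-1/80}$:
\[
r\,\vol(M)\le\int t\le\epsilon^{-2}\int t|\Psi|^2+\|t\|\,|\{|\Psi|<\epsilon\}|^{1/2}\lesssim r\big(R^{-1/40}+R^{-1/(160k)}\big).
\]
Hence $R\lesssim1$, as claimed. So $\|v\|_{W^{1,2}}\lesssim r$, and \eqref{I3} gives $\E\lesssim r^2$.

It remains to prove the second bound in \eqref{H}. By H\"older's inequality it suffices to treat $p=2$, which is trivial, and $p=12$. Observe that $\E^6\lesssim r^{10}\E$. In case (b), $\|w\|_{12}^{12}\lesssim r^{10}\|w\|^2$, and \eqref{elliptic2} gives the result. In case (a), we have $|\mu|+|Q|\lesssim r$ pointwise and $\|\mu\|^2+\|Q\|^2\lesssim\E$. Also $\|F\|^2\le\|W\|^2\lesssim\E$ by \eqref{hodge}. So \eqref{elliptic} gives the result.
\end{proof}

\subsection{The truncation argument}
For $\ell\ge1$ set $\lambda=\ell\sqrt r$ and
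\[
v_\ell=T_\lambda v,\qquad w_\ell=\db^*v_\ell,\qquad f_\ell=\tfrac14Q-\tfrac12w_\ell,\qquad V_\ell=\{|v|>\lambda\}.
\]

\begin{lemma}\label{small}
For $\ell\ge1$,
\[
\int_{V_\ell}t\le\frac{C\E}{\ell r},\qquad\|v_\ell\|^2\le\frac{C\ell^2\E}r,\qquad\|v_\ell\|_{C^{0,1/10}}\lesssim\ell r^{3/5}.
\]
\end{lemma}

\begin{proof}
Pair \eqref{leibniz} with $v_\ell$. Since $\langle v,v_\ell\rangle\ge|v_\ell|^2$,
\[
\int t|v_\ell|^2\le\lambda\|\nabla\alpha\|\|\gamma\|+\|Q\|\|\nabla v\|\le2\ell\E.
\]
On $V_\ell$ we have $|v_\ell|^2=\ell^2r$, which gives the first bound. For the second, use $t\ge r/2$ outside $U$, and $|U|\le4\|t-r\|^2/r^2$. For the third, Morrey's inequality, \eqref{trunc} and \eqref{H} give $\|v_\ell\|_{C^{0,1/2}}\lesssim r$. Interpolation with $\|v_\ell\|_\infty\le\lambda$ yields $\|v_\ell\|_{C^{0,1/10}}\lesssim\lambda^{4/5}r^{1/5}\le\ell r^{3/5}$.
\end{proof}

The following is the key estimate. Its left-hand side contains the term $\|\db\alpha\|^2$, which does not depend on $\ell$, so we are free to use it at two different levels.

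\begin{proposition}\label{key}
For $\ell\ge1$,
\[
\|\db\alpha\|^2+\|f_\ell\|^2\lesssim\big(\ell^{-1/6}+\ell r^{-2/5}\big)\E.
\]
\end{proposition}

\begin{proof}
Put $v'=v-v_\ell$ and $w'=\db^*v'$. By \eqref{e4}, $f_\ell=f+\frac12w'$, while $Q=4f_\ell+2w_\ell$. Hence
\[
(f,Q)=(f_\ell,Q)-\tfrac12(w',Q)=4\|f_\ell\|^2+2(f,w_\ell)+(w',w_\ell)-\tfrac12(w',Q),
\]
and \eqref{I1} becomes
\begin{equation}\label{truncated}
\|\db\alpha\|^2+4\|f_\ell\|^2=\mathcal N-2(f,w_\ell)-(w',w_\ell)+\tfrac12(w',Q).
\end{equation}
We bound the four terms on the right from above.

First, $|\mathcal N|\le Cr^{-1/2}\E$. Second, lemmas \ref{bianchi} and \ref{small} give
\[
|(f,w_\ell)|\lesssim\ell r^{-1/2}\E+\ell r^{3/5}\|\gamma\|^2\lesssim\ell r^{-2/5}\E.
\]
The principal part of the third term has a favourable sign. By \eqref{W}, \eqref{trunc} and lemma \ref{small},
\[
-2(w',w_\ell)=-(\nabla v',\nabla v_\ell)-\int\kappa\langle v',v_\ell\rangle\le C\|v\|\|v_\ell\|\le C\ell r^{-1/2}\E.
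\]
The fourth term is supported on $V_\ell$, where $\alpha$ is small. From $t^2\le(t-r)^2+2rt$ and lemma \ref{small} we get $\int_{V_\ell}t^2\le C\E$. Therefore
\[
\int_{V_\ell}|\alpha|^3\le\Big(\int_{V_\ell}t\Big)^{1/2}\Big(\int_{V_\ell}t^2\Big)^{1/2}\le C(\ell r)^{-1/2}\E.
\]
By \eqref{trunc}, H\"older's inequality and \eqref{H} with $p=6$,
\[
|(w',Q)|\le\|\nabla v\|_6\,\|1_{V_\ell}\alpha\|_3\,\|\gamma\|
\lesssim(r^4\E)^{1/6}\big((\ell r)^{-1/2}\E\big)^{1/3}(\E/r)^{1/2}=\ell^{-1/6}\E.
\]
Inserting these four bounds in \eqref{truncated} proves the proposition.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Proposition \ref{key} with $\ell=r^{3/10}$ gives
\begin{equation}\label{m1}
\|\db\alpha\|^2\lesssim r^{-1/20}\E.
\end{equation}
From now on take $\ell=r^{1/50}$. The same proposition gives
\begin{equation}\label{m2}
\|f_\ell\|^2\lesssim r^{-1/300}\E.
\end{equation}
Lemma \ref{divide} with $\xi=v_\ell$, together with \eqref{m1} and \eqref{m2}, now shows that
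\begin{equation}\label{m3}
r\|\gamma\|^2\lesssim\big(r^{-1/300}+\ell^2r^{-1/20}\big)\E\lesssim r^{-1/300}\E.
\end{equation}

We next bound $E$. Split the integral in \eqref{I3} along $t=2r$. We have $\int_{\{t>2r\}}t^2\le4\E$, and $\|w\|_4\lesssim r^{1/2}\E^{1/4}$ by \eqref{H}. So
\begin{equation}\label{m4}
E\le C\sqrt r\,\|w\|\|\gamma\|+C\|w\|_4\,\E^{1/4}\|\gamma\|\lesssim\E^{1/2}\sqrt r\,\|\gamma\|\lesssim r^{-1/600}\E.
\end{equation}

It remains to bound $v$. By lemma \ref{PL}, \eqref{m1} and lemma \ref{small},
\[
|V_\ell|\le|U|+\frac2r\int_{V_\ell}t\lesssim r^{-1/50}\,\frac{\E}{r^2}.
\]
The Cauchy--Schwarz inequality and \eqref{H} with $p=4$ then give
\[
\int_{V_\ell}\big(|v|^2+|w|^2\big)\lesssim|V_\ell|^{1/2}(r^2\E)^{1/2}\lesssim r^{-1/100}\E.
\]
Almost everywhere outside $V_\ell$ we have $v=v_\ell$ and $w=w_\ell=\frac12Q-2f_\ell$. So lemma \ref{small}, \eqref{m2} and \eqref{m4} give
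\[
\int_{M\setminus V_\ell}\big(|v|^2+|w|^2\big)\lesssim r^{-1/600}\E.
\]
Finally $\|\nabla v\|^2\le2\|w\|^2+C\|v\|^2$ by \eqref{W}. Adding up, we have proved that
\[
\E\le C_0K^{C_0}r^{-1/600}\E,
\]
where $C_0\ge1$ depends only on $(M,g,J)$. Take $\delta=1/(1200C_0)$ and $K=r^\delta$. Then $\E\le C_0r^{-1/1200}\E$, and for large $r$ this forces $\E=0$.
\end{proof}

\section{Further solutions on K\"ahler manifolds}\label{s4}
Throughout this section $\sigma$ is a parallel $(0,2)$-form of unit length on $Y$.

\subsection{Non-compactness in dimension $6$}
\begin{proof}[Proof of theorem \ref{noncompact}]
Take $B$ and $\alpha$ pulled back from $\Sigma=\mathbb{CP}^1$, and set
\[
\gamma=c\,\sigma,\qquad v=\nu\wedge\sigma,\qquad c\in\Omega^0(\Sigma,\mathcal L),\quad\nu\in\Omega^{0,1}(\Sigma).
\]
Then $\db^*\gamma=0$ and $f=0$, so \eqref{e1}--\eqref{e4} reduce to
\begin{equation}\label{reduced}
\db\alpha=0,\qquad\db c+\alpha\nu=0,\qquad8i\Lambda F=3(r-|\alpha|^2)+|c|^2,\qquad2\db^*\nu=\bar\alpha c.
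\end{equation}
As is usual for vortices \cite{Bradlow}, we fix the holomorphic data and vary the Hermitian metric. Let $\alpha=s$ be a holomorphic section of $\mathcal O(1)$ whose only zero is $x$. Fix a metric $h_0$, and let $B$ be the Chern connection of $e^{2u}h_0$. Then
\[
i\Lambda F=i\Lambda F_{h_0}+\Delta u,\qquad\Delta=d^*d.
\]
From here on, norms, adjoints and multiplication by $\bar s$ refer to $h_0$.

Choose $\nu_0\in\Omega^{0,1}(\Sigma)$ equal to $d\bar z$ near $x$, where $z$ is a local coordinate. Since $\db^*\nu_0$ vanishes near $x$, it equals $\bar s\chi_0$ for a smooth section $\chi_0$. Fix $\tau>0$. For $\zeta\in\Omega^{0,1}(\Sigma,\mathcal L)$, put
\[
\nu=\tau\nu_0+\bar s\zeta,\qquad\chi=2(\tau\chi_0+\db^*\zeta),\qquad c=e^{-2u}\chi.
\]
Because $s$ is holomorphic, $\db^*(\bar s\zeta)=\bar s\,\db^*\zeta$. Hence $2\db^*\nu=\bar s\chi$, which is the last equation of \eqref{reduced} for the metric $e^{2u}h_0$.

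With $b=\frac38r-i\Lambda F_{h_0}$, the second and third equations of \eqref{reduced} are
\begin{equation}\label{EL}
\db c+s\nu=0,\qquad\Delta u+\tfrac38e^{2u}|s|^2-\tfrac18e^{-2u}|\chi|^2=b.
\end{equation}
These are the Euler--Lagrange equations, in $\zeta$ and $u$ respectively, of
\[
\mathcal F(u,\zeta)=\int_\Sigma\Big(\tfrac12|du|^2+\tfrac3{16}e^{2u}|s|^2-bu+\tfrac1{16}e^{-2u}|\chi|^2+\tfrac18|\nu|^2\Big).
\]
We minimise $\mathcal F$ over $u\in W^{1,2}$ and $\zeta\in W^{1,3/2}$, allowing the value $+\infty$.

Let $\bar u$ be the mean of $u$. The hypothesis on $r$ says that $\int b>0$. As $\log|s|$ is integrable, Jensen's inequality gives $\int e^{2u}|s|^2\ge C^{-1}e^{2\bar u}$. By Poincar\'e's inequality, the first three terms of $\mathcal F$ sum to at least
\[
\tfrac14\|du\|^2+C^{-1}e^{2\bar u}-\bar u\int b-C,
\]
where $C$ may now depend on $r$. So along a minimising sequence $u$ is bounded in $W^{1,2}$, while $e^{-u}\chi$ and $\nu$ are bounded in $L^2$.

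On a closed surface, weak convergence of $u$ in $W^{1,2}$ implies strong convergence of $e^{\pm u}$ in every $L^p$ with $p<\infty$, by the Moser--Trudinger inequality; see \cite{KW}. In particular $\chi$ is bounded in $L^{3/2}$. Since $H^1(\Sigma,\mathcal O(1))=0$, the elliptic operator $\db^*$ is injective on $\Omega^{0,1}(\Sigma,\mathcal L)$, so $\zeta$ is bounded in $W^{1,3/2}$. Pass to a weakly convergent subsequence. Then $e^{-u}\chi$ and $\nu$ converge weakly in $L^2$ to the corresponding expressions for the limit. By lower semicontinuity the limit is a minimiser, and it solves \eqref{EL} weakly.

The minimiser is smooth. Indeed $c=e^{-u}(e^{-u}\chi)\in L^{3/2}$ and $\db c=-s\nu\in L^2$, so $c\in W^{1,2}$. Hence $e^{-2u}|\chi|^2=e^{2u}|c|^2$ lies in every $L^p$, and $u\in W^{2,p}$ for all $p<\infty$. Then $\chi=e^{2u}c\in W^{1,2}$ and $\zeta\in W^{2,2}$, and we can iterate.

We have found a solution for each $\tau>0$, with $\nu(x)=\tau\nu_0(x)$. Thus $\|\beta\|_{C^0}\to\infty$ as $\tau\to\infty$. Since $\db^*$ is injective on $\Omega^{0,1}(\mathbb{CP}^1)$, we have $\|\nu\|_{C^0}\le C\|\db^*\nu\|_{C^0}$. So $\|d^*\beta\|_{C^0}\to\infty$, and the last equation of \eqref{reduced} gives $\|\phi\|_{C^0}\to\infty$.
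\end{proof}

\subsection{Dimensions $10$ and higher}
\begin{proof}[Proof of theorem \ref{higher}]
The map $q$ is $U(m)$-equivariant and is unchanged when the spinor is multiplied by a phase. The centre of $U(m)$ acts on $\Lambda^{0,k}$ by phases. So for $\phi\in\Lambda^{0,k}$ with $k$ even, $q(\phi)$ is a sum of $(p,p)$-forms, and $\Pi(q(\phi))$ is a multiple of $i\omega$.

To find the multiple, recall that $\cl(i\omega)$ acts on $\Lambda^{0,k}$ as $m-2k$. Taking the trace of $\cl(i\omega)\cl(q(\phi))$ on $S_+$, which has rank $2^{m-1}$, gives
\[
2^{m-1}\langle q(\phi),i\omega\rangle=\langle\cl(i\omega)\phi,\phi\rangle=(m-2k)|\phi|^2.
\]
In particular
\[
\Pi(q(\sigma))=\frac{m-4}m\,\Pi(q(\psi_0)).
\]
For $m\ge5$ the coefficient is positive, and we set
\[
A=A^{\mathrm{Ch}},\qquad\beta=0,\qquad\phi=\sqrt{\frac{mr}{m-4}}\;\sigma.
\]
This solves \eqref{Curvature}. It solves \eqref{Dirac} because $\sigma$ is parallel. We have $|\phi|^2\le5r$, and the solution is not canonical since its $(0,0)$-component vanishes.

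Now let $\Omega\ne0$ be a holomorphic $3$-form on $X$. Keep $A$ and $\phi$, and take
\[
\beta=\beta_5=\tau\,\mathrm{Re}(\sigma\wedge\bar\Omega),\qquad\tau\in\mathbb R.
\]
This form is harmonic, so $F_\beta=0$. Its $(0,5)$-part acts on spinors by a multiple of the wedge product, and kills $\phi$ because $\sigma\wedge\sigma=0$. Its $(5,0)$-part lowers the degree by five, so it also kills $\phi$. On $S_+$, the operator $\cl(*\beta)$ is a constant multiple of $\cl(\beta)$. Hence $\cl(\tilde\beta)\phi=0$, and we have a solution for every $\tau$. The gauge group does not act on $\beta$, so this family is unbounded in the moduli space.
\end{proof}

\end{document}
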